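# Uniqueness and global stability of coexistence in the unstirred chemostat and the gradostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species competing for one nutrient in the one-dimensional unstirred chemostat. For Monod kinetics, and more generally when the ratio of the derivatives of the uptake functions is strictly monotone, we prove that two non-equivalent species have at most one coexistence steady state. This holds for arbitrary diffusion rates, and the state exists exactly when each species can invade the other. For equal diffusion rates we determine the limit of every positive solution, which settles the uniqueness problem left open by Hsu and Waltman in 1993. The same conclusions hold for the gradostat with any number of vessels. We also show that uniqueness fails for general concave kinetics, and for Monod kinetics in every space dimension $n\ge2$.

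## 1. Introduction

### 1.1. Background

Two species limited by one nutrient generically cannot coexist in a well-stirred chemostat, but they can in a nutrient gradient. The two standard models of this effect are the gradostat, which is a chain of stirred vessels [10, 19], and the unstirred chemostat, which is a reaction-diffusion system [9, 21].

In both models, mutual invasibility implies that positive solutions approach an order interval bounded by two coexistence steady states. Whether these two states coincide is a long-standing question; see [9] and [20, Chapters 6, 10 and 11]. Without an answer, one cannot tell whether the outcome of competition depends on the initial populations.

Jäger, So, Tang and Waltman [10] proved uniqueness and global stability for two vessels with Monod kinetics. Hofbauer and So [7] showed that this picture can fail in more general gradostat models. For the unstirred chemostat, existence and persistence were studied in [3, 8, 9, 17, 21, 22]. Uniqueness and stability have been obtained in perturbative regimes, namely for growth rates near the survival thresholds [15] and for nearly identical species [14]. To our knowledge, the question for general parameters has remained open.

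### 1.2. The model

Let $p,\rho$ be smooth positive functions on $[0,1]$, and let $\gamma_0,\gamma_1\ge0$ with $\gamma_0+\gamma_1>0$. Set
$$\mathcal Lw=\rho^{-1}(pw')',\qquad B_0w=-w'(0)+\gamma_0w(0),\qquad B_1w=w'(1)+\gamma_1w(1).$$
We consider
$$
\begin{cases}
\partial_tS=d_0\mathcal LS-u_1f_1(S)-u_2f_2(S),&0<x<1,\ t>0,\\
\partial_tu_i=d_i\mathcal Lu_i+u_if_i(S),&0<x<1,\ t>0,\ i=1,2,\\
B_0S=S^0,\quad B_1S=B_0u_i=B_1u_i=0,&t>0.
\end{cases}\tag{1.1}
$$
Here $S$ is the nutrient concentration, $u_1,u_2$ are the population densities, and $d_0,d_1,d_2,S^0$ are positive constants.

The *classical model* of [9, 21] has $p=\rho=1$, $\gamma_0=0$ and $d_0=d_1=d_2=d$. Taking instead $p=\rho=e^{-qx/d}$, $\gamma_0=q/d$ and $\gamma_1=0$ gives the flow reactor of [2] with velocity $q$, equal motilities and no cell death.

Our assumption on the kinetics is the following.

**(F)** Each $f_i\in C^2([0,\infty))$ is bounded, with $f_i(0)=0$ and $f_i'>0$, and $f_1'/f_2'$ is strictly monotone.

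For the Monod functions $f_i(s)=m_is/(a_i+s)$ we have
$$\frac{f_1'(s)}{f_2'(s)}=\frac{m_1a_1}{m_2a_2}\Big(\frac{a_2+s}{a_1+s}\Big)^2,$$
so (F) holds whenever $a_1\ne a_2$. The same is true for $f_i(s)=m_i(1-e^{-s/a_i})$.

Initial data are continuous and nonnegative, with $u_i(\cdot,0)\not\equiv0$ for $i=1,2$. Since the $f_i$ are bounded, solutions are global, and they are positive for $t>0$. A *coexistence state* is a steady state whose three components are positive.

Our starting point is the approach of Peng, Salako and Wu [16] to an SIS epidemic model, which goes back to [1]. At equilibrium the reaction terms cancel from the sum of the densities weighted by their diffusion rates. This eliminates the resource variable and leaves problems of logistic type. One can then construct families of profiles first and read off a model parameter afterwards. We use the weighted sum both for steady states and, as an error term, for the evolution. We recover parameters from profiles in Sections 4.2 and 5. Conservation laws of this kind are also familiar in chemostat theory [20].

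The new step is Lemma 4.1, which shows that every positive solution of the reduced system is linearly stable. Its proof uses the simplest case of the variation-diminishing property [11]. Deducing uniqueness from the stability of all coexistence states is a known strategy; see [6]. A different nodal argument gives uniqueness for one-dimensional predator-prey systems [13].

Section 2 states the results and Section 3 collects preliminaries. The proofs occupy Sections 4 and 5, and Section 6 discusses their meaning.

## 2. Main results

Unless stated otherwise, boundary value problems carry the conditions $B_0w=B_1w=0$. Let $z>0$ solve
$$\mathcal Lz=0,\qquad B_0z=S^0,\qquad B_1z=0.$$
Denote by $\lambda(q)$ the largest eigenvalue of $\mathcal L+q(x)$. It is strictly increasing in $q$, and $\lambda(0)<0$.

Put $g_i=f_i/d_i$. If $\lambda(g_i(z))>0$, let $\theta_i$ be the unique positive solution of $\mathcal L\theta+\theta g_i(z-\theta)=0$. Otherwise let $\theta_i=0$. Define
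$$\Lambda_1=\lambda\big(g_1(z-\theta_2)\big),\qquad \Lambda_2=\lambda\big(g_2(z-\theta_1)\big).$$
Thus $d_i\Lambda_i$ is the growth rate of species $i$ when it is rare and its competitor is at equilibrium.

### 2.1. Coexistence states

**Theorem 2.1.** *Assume* (F), *and let $d_0,d_1,d_2>0$ be arbitrary.*

(i) *System (1.1) has at most one coexistence state. It has one if and only if $\Lambda_1>0$ and $\Lambda_2>0$.*

(ii) *Unless $\theta_1=\theta_2=0$, we have $\max\{\Lambda_1,\Lambda_2\}>0$.*

(iii) *Suppose that $\theta_2>0$, and replace $f_1$ by $\mu f_1$. There are $0<\underline\mu<\overline\mu<\infty$ such that a coexistence state exists exactly for $\mu\in(\underline\mu,\overline\mu)$. On this interval $u_1$ increases strictly from $0$, and $u_2$ decreases strictly to $0$.*

**Remark 2.1.** The remaining Monod case $a_1=a_2$ is elementary. Coexistence requires $\lambda(g_1(S))=\lambda(g_2(S))=0$, which forces $g_1\equiv g_2$. The species are then equivalent at steady state, and if they survive there is a segment of coexistence states.

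### 2.2. Global dynamics

**Theorem 2.2.** *Assume* (F). *All limits below are uniform on $[0,1]$ as $t\to\infty$.*

(i) *Suppose that $d_0=d_1=d_2$.*

- (i-a) *If $\Lambda_1,\Lambda_2>0$, the coexistence state is linearly stable and every solution converges to it.*
- (i-b) *If $\Lambda_2\le0$, every solution converges to $(z-\theta_1,\theta_1,0)$.*
- (i-c) *If $\Lambda_1\le0$, every solution converges to $(z-\theta_2,0,\theta_2)$.*

(ii) *Suppose that $\Lambda_1,\Lambda_2>0$. There is $\varepsilon_0>0$, depending only on $\mathcal L$, the boundary data, $g_1$ and $g_2$, such that every solution converges to the coexistence state whenever $\max_i|d_i/d_0-1|\le\varepsilon_0$.*

**Remark 2.2.** Part (i-a) shows that the attracting order interval in [9] is a single point. Unlike [14, 15], it needs no smallness or similarity assumption. Parts (i-b) and (i-c) include the critical cases $\Lambda_i=0$.

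### 2.3. The gradostat

For a chain of $J\ge2$ vessels, replace $[0,1]$ by $\{1,\dots,J\}$ and $\mathcal L$ by
$$(\mathcal Lw)_k=\alpha_k(w_{k-1}-w_k)+\beta_k(w_{k+1}-w_k).\tag{2.1}$$
All coefficients are positive, except that $\beta_J=0$ is allowed. The boundary conditions become $S_0=S^0$ and $S_{J+1}=u_{i,0}=u_{i,J+1}=0$. The standard gradostat has $\alpha_k=\beta_k=1$ and $d_0=d_1=d_2$.

**Theorem 2.3.** *Theorems 2.1 and 2.2 hold for the gradostat (2.1), for every $J\ge2$.*

This extends the two-vessel theorem of [10] to chains of any length.

### 2.4. Failure of uniqueness

On a smooth bounded domain $\Omega\subset\mathbb R^n$ with outer normal $\mathbf n$, the steady-state problem with equal diffusion rates reads (cf. [15, 22])
$$
\begin{cases}
d\Delta S=u_1f_1(S)+u_2f_2(S),\qquad -d\Delta u_i=u_if_i(S)&\text{in }\Omega,\\
\partial_{\mathbf n}S+\gamma(x)S=S^0(x),\qquad \partial_{\mathbf n}u_i+\gamma(x)u_i=0&\text{on }\partial\Omega.
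\end{cases}\tag{2.2}
$$
The functions $\gamma$ and $S^0$ are smooth, nonnegative and not identically zero.

**Theorem 2.4.** (i) *There are smooth, bounded, increasing, concave and non-proportional functions $f_1,f_2$, with $f_i(0)=0$, for which the classical model has at least two coexistence states.*

(ii) *For every $n\ge2$ there are $\Omega,d,\gamma,S^0$ and Monod functions with $a_1\ne a_2$ for which (2.2) has at least two coexistence states.*

## 3. Preliminaries

We extend each $g_i$ to a $C^2$ function on $\mathbb R$ with $g_i'>0$.

### 3.1. Two standard lemmas

**Lemma 3.1** ([4, Chapter 3], [9]). *For $\mu>0$, the equation $\mathcal L\theta+\mu g_i(z-\theta)\theta=0$ has a positive solution $\theta_i^\mu$ if and only if $\lambda(\mu g_i(z))>0$. This solution is unique, has an invertible linearization, and is strictly increasing in $\mu$.*

*Suppose that $e(\cdot,t)\to0$ uniformly and that $U>0$ satisfies*
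$$\partial_tU\le d_i\big[\mathcal LU+Ug_i(z+e-U)\big].$$
*Then $\limsup_{t\to\infty}U\le\theta_i$ uniformly. If equality holds in the differential inequality, then $U\to\theta_i$.*

The last two assertions follow by comparison with the autonomous logistic equations in which $z$ is replaced by $z\pm\eta$, with $\eta\to0$. We set $\theta_i^\mu=0$ when there is no positive solution.

**Lemma 3.2** ([18, Chapter 7]). *Let $\mathcal M=\mathcal L+M(x)$ act on pairs of functions, where $M$ is a continuous $2\times2$ matrix with positive off-diagonal entries. The spectral bound $\kappa$ of $\mathcal M$ is an eigenvalue with a strictly positive eigenfunction. If $\kappa<0$, then $(-\mathcal M)^{-1}$ maps nonzero nonnegative pairs to strictly positive pairs.*

### 3.2. The weighted sum

For a solution of (1.1), set
$$U_i=\frac{d_i}{d_0}u_i,\qquad w=\frac{d_0S+d_1u_1+d_2u_2}{d_0}-z.$$
Then $S=z+w-U_1-U_2$, the function $w$ satisfies the homogeneous boundary conditions, and
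$$\partial_tU_i=d_i\big[\mathcal LU_i+U_ig_i(z+w-U_1-U_2)\big],\tag{3.1}$$
$$\partial_tw=d_0\mathcal Lw+\sum_{i=1}^2(d_i-d_0)\big[\mathcal LU_i+U_ig_i(S)\big].\tag{3.2}$$
At a steady state the brackets vanish, so $w=0$ whatever the diffusion rates are. We embed the resulting problem in a family with parameters $\mu,\nu>0$:
$$\mathcal LV_1+\mu g_1(S)V_1=0,\qquad \mathcal LV_2+\nu g_2(S)V_2=0,\qquad S=z-V_1-V_2.\tag{$E_{\mu,\nu}$}$$

**Lemma 3.3.** *Every nonnegative solution of $(E_{\mu,\nu})$ satisfies $0<S\le z$. There is $s_0>0$ such that $S\ge s_0$ whenever $\mu,\nu\le2$. Coexistence states of (1.1) correspond one-to-one to positive solutions of $(E_{1,1})$.*

*Proof.* Since $g_i(s)/s>0$, we have $\mathcal LS=qS$ for a continuous $q\ge0$, with $B_0S=S^0$ and $B_1S=0$. The maximum principle gives $S>0$, and hence $V_i\le z$.

If $\mu,\nu\le2$, then $q\le C$ for a fixed $C$. Thus $S$ is bounded below by the positive solution of $\mathcal L\underline S=C\underline S$ with the same boundary data. The last assertion follows from (3.1) and (3.2). ∎

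## 4. Proofs of the main results: one-dimensional habitats

Throughout this section we assume (F). This assumption is preserved when the species are interchanged or the $f_i$ are multiplied by positive constants.

### 4.1. Stability of every positive solution

Let $V$ be a positive solution of $(E_{\mu,\nu})$. In this subsection we absorb $\mu$ and $\nu$ into $g_1$ and $g_2$. Put $b_i=V_ig_i'(S)>0$. The eigenvalue problem for a perturbation $(\phi_1,-\phi_2)$ of $V$ is
$$
\begin{cases}
\mathcal L\phi_1+g_1(S)\phi_1-b_1(\phi_1-\phi_2)=\kappa\phi_1,\\
\mathcal L\phi_2+g_2(S)\phi_2+b_2(\phi_1-\phi_2)=\kappa\phi_2.
\end{cases}\tag{4.1}
$$
Lemma 3.2 applies to the operator $\mathcal M$ on the left.

**Lemma 4.1.** *The principal eigenvalue $\kappa$ of (4.1) is negative.*

*Proof.* We may assume that $g_1'/g_2'$ is strictly increasing. By Cauchy's mean value theorem, $g_1(s)/g_2(s)<g_1'(s)/g_2'(s)$ for $s>0$. Hence $g_1/g_2$ is strictly increasing as well.

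*Step 1: monotonicity of the profiles.* We have $(pS')'>0$ and $S'(1)\le0$, so $S$ is strictly decreasing. Therefore $g_1(S)/g_2(S)$ is strictly decreasing in $x$.

The Wronskian $W=p(V_1'V_2-V_1V_2')$ satisfies
$$W'=-\rho\,\big(g_1(S)-g_2(S)\big)V_1V_2,\qquad W(0)=W(1)=0.$$
Consequently there is $x_0\in(0,1)$ such that
$$g_1(S)>g_2(S)\ \text{ on }[0,x_0),\qquad g_1(S)<g_2(S)\ \text{ on }(x_0,1].\tag{4.2}$$
It follows that $W<0$ on $(0,1)$, so $V_1/V_2$ is strictly decreasing. Hence
$$\omega:=\frac{V_1b_1}{V_2b_2}=\Big(\frac{V_1}{V_2}\Big)^2\frac{g_1'(S)}{g_2'(S)}\quad\text{is strictly decreasing.}\tag{4.3}$$

*Step 2: two integral inequalities.* Suppose that $\kappa\ge0$. Let $\phi_1,\phi_2>0$ solve (4.1), and put $\sigma=\phi_1-\phi_2$. Multiply the $i$-th equation by $\rho V_i$ and integrate. Since $\mathcal LV_i+g_i(S)V_i=0$, we get
$$\int_0^1\rho V_1b_1\sigma=-\kappa\int_0^1\rho V_1\phi_1\le0,\qquad
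\int_0^1\rho V_2b_2\sigma=\kappa\int_0^1\rho V_2\phi_2\ge0.\tag{4.4}$$

*Step 3: the sign pattern of $\sigma$.* Subtracting the equations in (4.1) gives
$$-\mathcal L\sigma-g_2(S)\sigma+(b_1+b_2+\kappa)\sigma=\big(g_1(S)-g_2(S)\big)\phi_1.$$
Thus $y=\sigma/V_2$ satisfies $y'(0)=y'(1)=0$ and
$$-(pV_2^2y')'+\rho V_2^2(b_1+b_2+\kappa)\,y=\rho V_2\phi_1\big(g_1(S)-g_2(S)\big).\tag{4.5}$$
In particular $\sigma\not\equiv0$, and then (4.4) shows that $\sigma$ takes both signs.

At a negative local minimum of $y$ we have $y'=0$ and $y''\ge0$. This includes the endpoints, because of the Neumann condition. The left side of (4.5) is negative at such a point, so by (4.2) the point lies to the right of $x_0$. In the same way, every positive local maximum lies to the left of $x_0$.

Each component of $\{y<0\}$ contains a negative local minimum, and each component of $\{y>0\}$ contains a positive local maximum. Hence all positive components lie to the left of all negative ones. So there is $\xi\in(0,1)$ with
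$$\sigma\ge0\ \text{ on }[0,\xi],\qquad \sigma\le0\ \text{ on }[\xi,1].$$

*Step 4: conclusion.* By (4.3) and Step 3, the function $(\omega-\omega(\xi))\sigma$ is nonnegative and not identically zero. Using (4.4), we obtain
$$0<\int_0^1\rho V_2b_2\big(\omega-\omega(\xi)\big)\sigma
=\int_0^1\rho V_1b_1\sigma-\omega(\xi)\int_0^1\rho V_2b_2\sigma\le0.$$
This contradiction proves the lemma. ∎

### 4.2. Coexistence states: proof of Theorem 2.1

**Lemma 4.2.** *Fix $\nu$ with $\theta_2^\nu>0$. There are $0<\underline\mu<\overline\mu<\infty$ such that $(E_{\mu,\nu})$ has a positive solution $V^\mu$ exactly for $\mu\in(\underline\mu,\overline\mu)$. This solution is unique and is $C^1$ in $\mu$, with $\partial_\mu V_1^\mu>0>\partial_\mu V_2^\mu$. Moreover,*
$$V^\mu\to(0,\theta_2^\nu)\ \text{ as }\mu\downarrow\underline\mu,\qquad
V^\mu\to(\theta_1^{\overline\mu},0)\ \text{ as }\mu\uparrow\overline\mu,$$
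*where $\theta_1^{\overline\mu}>0$ and*
$$\lambda\big(\underline\mu\,g_1(z-\theta_2^\nu)\big)=0,\qquad
\lambda\big(\nu g_2(z-\theta_1^{\overline\mu})\big)=0.\tag{4.6}$$

*Proof.* The first equation in (4.6) defines a unique $\underline\mu>0$. Let $\varphi>0$ be the corresponding eigenfunction, with $\|\varphi\|_2=1$.

*Solutions near $(0,\theta_2^\nu)$.* We prescribe the amplitude $c$ of $V_1=c\psi$ and treat $\mu$ as an unknown:
$$\mathcal L\psi+\mu g_1(z-c\psi-V_2)\psi=0,\qquad \|\psi\|_2=1,\qquad
\mathcal LV_2+\nu g_2(z-c\psi-V_2)V_2=0.$$
At $c=0$ this has the solution $(\psi,\mu,V_2)=(\varphi,\underline\mu,\theta_2^\nu)$. The derivative with respect to $(\psi,\mu,V_2)$ there is block triangular. It is invertible, because the principal eigenvalue is simple and $\theta_2^\nu$ is nondegenerate. By the implicit function theorem, there is exactly one nearby solution for each small $c$. For $c>0$ it gives a positive solution of $(E_{\mu,\nu})$.

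*Continuation.* By Lemma 4.1 and the implicit function theorem, every positive solution lies on a unique maximal $C^1$ branch $\mu\mapsto V^\mu$ of positive solutions, defined on an interval $(\mu_-,\mu_+)$. Differentiation gives
$$-\mathcal M(\partial_\mu V_1,-\partial_\mu V_2)=(g_1(S)V_1,0).$$
Lemma 3.2 then yields $\partial_\mu V_1>0>\partial_\mu V_2$.

Along the branch,
$$\lambda(\mu g_1(S))=\lambda(\nu g_2(S))=0,\tag{4.7}$$
so $\mu g_1(S)=\nu g_2(S)$ at some point. The ratio $g_2/g_1$ extends to a positive continuous function on $[0,\max z]$. Hence $0<\mu_-<\mu_+<\infty$.

By monotonicity and elliptic estimates, the branch converges in $C^2$ at each end to a nonnegative solution. This limit cannot be positive, since the branch is maximal. At $\mu_-$ its second component is positive, so the limit is $(0,\theta_2^\nu)$. At $\mu_+$ its first component is positive, so the limit is $(\theta_1^{\mu_+},0)$. Passing to the limit in (4.7) gives $\mu_-=\underline\mu$, and also the second equation of (4.6) with $\overline\mu=\mu_+$.

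*Uniqueness of the branch.* On any branch, as $\mu\downarrow\underline\mu$, the amplitude $c=\|V_1^\mu\|_2$ takes all small positive values and $V_1^\mu/c\to\varphi$ in $C^2$. By the local uniqueness proved above, any two branches share a point. They therefore coincide. ∎

*Proof of Theorem 2.1.* Suppose first that $\theta_2=0$. Then $\Lambda_2\le\lambda(g_2(z))\le0$. There is no coexistence state, since one would satisfy $0=\lambda(g_2(S))<\lambda(g_2(z))$. If moreover $\theta_1>0$, then $\Lambda_1=\lambda(g_1(z))>0$.

Now suppose that $\theta_2>0$, and apply Lemma 4.2 with $\nu=1$. This proves (iii) and uniqueness. By (4.6) and the monotonicity of $\theta_1^\mu$ in $\mu$,
$$\operatorname{sign}\Lambda_1=\operatorname{sign}(1-\underline\mu),\qquad
\operatorname{sign}\Lambda_2=\operatorname{sign}(\overline\mu-1).\tag{4.8}$$
Since $\underline\mu<\overline\mu$, assertions (i) and (ii) follow. ∎

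### 4.3. Global dynamics: proof of Theorem 2.2

When $w$ is regarded as given, (3.1) is a competitive system. We use the branches of Lemma 4.2 as moving barriers for it.

Choose $K,\eta_0>0$ with $K\eta_0<1$ such that
$$|g_i(s+e)-g_i(s)|\le\tfrac12K|e|\,g_i(s)\qquad\text{for }s\in[s_0,\max z],\ |e|\le\eta_0,\ i=1,2.\tag{4.9}$$

**Lemma 4.3.** *Suppose that a solution satisfies $\limsup_{t\to\infty}\|w(t)\|_\infty<\eta\le\eta_0$. Let $V$ be a positive solution of $(E_{\mu,\nu})$, where $\mu\le1-K\eta$ and $1+K\eta\le\nu\le2$. Then $U_1\ge V_1$ and $U_2\le V_2$ for all large $t$. The same statement holds with the species interchanged.*

*Proof.* By (4.9) there is $c>0$ such that, for all large $t$, all $s\in[s_0,\max z]$ and all $m\le\mu$,
$$g_1(s+w)-mg_1(s)\ge c,\qquad g_2(s+w)-\nu g_2(s)\le-c.\tag{4.10}$$

Let $\theta=\theta_2^\nu$, which is positive because $V$ exists. By (4.10) and the monotonicity of $g_2$, there is $k_0\in(0,1)$ such that, for large $t$ and all $k\ge k_0$,
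$$\mathcal L(k\theta)+k\theta\,g_2(z+w-k\theta)\le-\tfrac c2\,k\theta.$$
Since $U_1\ge0$, scalar comparison gives $U_2\le\max\{k_0,Ce^{-d_2ct/2}\}\,\theta$ for some $C$. Fix a large $t_0$ with $U_2(\cdot,t_0)<\theta$ on $[0,1]$.

Let $V^m$, $\underline\mu<m\le\mu$, be the branch of Lemma 4.2 for this $\nu$. It tends to $(0,\theta)$ as $m\downarrow\underline\mu$, and $U_1(\cdot,t_0)>0$. So there is $m_0\in(\underline\mu,\mu)$ with
$$V_1^{m_0}\le U_1(\cdot,t_0),\qquad V_2^{m_0}\ge U_2(\cdot,t_0).$$
Choose $\delta>0$ such that $\delta|\partial_mV_i^m|\le d_icV_i^m$ for $m\in[m_0,\mu]$ and $i=1,2$. Set
$$m(t)=\min\{\mu,\ m_0+\delta(t-t_0)\},\qquad Y=V^{m(t)}.$$
By Lemma 3.3 and (4.10),
$$\partial_tY_1\le d_1cY_1\le d_1\big[\mathcal LY_1+Y_1g_1(z+w-Y_1-Y_2)\big],$$
$$\partial_tY_2\ge-d_2cY_2\ge d_2\big[\mathcal LY_2+Y_2g_2(z+w-Y_1-Y_2)\big].$$
The comparison principle for competitive systems gives $U_1\ge Y_1$ and $U_2\le Y_2$ for $t\ge t_0$. Finally, $Y=V$ for large $t$. ∎

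Suppose that $(E_{1,1})$ has a positive solution $U^*$. By Lemma 4.1 and the implicit function theorem, for small $\eta$ the two problems $(E_{1\mp K\eta,\,1\pm K\eta})$ have positive solutions within $O(\eta)$ of $U^*$. We apply both versions of Lemma 4.3 and let $\eta$ decrease to $\bar\eta:=\limsup_{t\to\infty}\|w(t)\|_\infty$. This gives $C_1,\eta_1>0$, depending only on the steady problem, such that
$$\bar\eta<\eta_1\quad\Longrightarrow\quad\limsup_{t\to\infty}\|U(t)-U^*\|_\infty\le C_1\bar\eta.\tag{4.11}$$

*Proof of Theorem 2.2(i).* With equal diffusion rates, (3.2) gives $w\to0$.

In case (i-a), convergence follows from (4.11). The linearization of (3.1)–(3.2) is triangular, with diagonal blocks $d_0\mathcal M$ and $d_0\mathcal L$. Linear stability therefore follows from Lemma 4.1.

In case (i-b), it suffices by Lemma 3.1 to prove that $U_2\to0$. If $\theta_2=0$, this also follows from Lemma 3.1. If $\theta_2>0$, take the branch $V^\mu$ for $\nu=1$. By (4.8) we have $\overline\mu\le1$.

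Fix $\mu\in(\underline\mu,\overline\mu)$, so that $\mu<1$. By Lemma 4.1, $V^\mu$ continues to a positive solution of $(E_{\mu,\nu})$ for $\nu>1$ close to $1$. Apply Lemma 4.3 with $\eta$ small, and then let $\nu\downarrow1$. We obtain $\limsup_{t\to\infty}U_2\le V_2^\mu$ uniformly. Letting $\mu\uparrow\overline\mu$ gives $U_2\to0$.

Case (i-c) is symmetric. ∎

*Proof of Theorem 2.2(ii).* Rescale time so that $d_0=1$, and let $\varepsilon=\max_i|d_i-1|\le\frac12$. The constants $C$ below do not depend on $\varepsilon$ or on the initial data.

The operator $A=-\mathcal L$ is positive and self-adjoint on $L^2(\rho\,dx)$, with $D(A^{1/2})=H^1$. The inequality $\|\psi\|_\infty^2\le C\|\psi\|_2\|\psi\|_{H^1}$ gives, for some $b>0$,
$$\|e^{-tA}\psi\|_\infty\le Ct^{-3/4}e^{-bt}\|A^{-1/2}\psi\|_2.$$

Let $(\hat S,\hat U)$ be either $(z,0,0)$ or the coexistence state. Put
$$N(t)=\sup_{t-1\le s\le t}\big(\|U(s)-\hat U\|_\infty+\|w(s)\|_\infty\big),\qquad t\ge1.$$
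Since $g_i$ is bounded on $[0,\infty)$, we have $|U_ig_i(S)-\hat U_ig_i(\hat S)|\le CN(t)$ on $[t-1,t]$. Parabolic smoothing then gives $\|U_i(t)-\hat U_i\|_{H^1}\le CN(t)$. Subtracting $\mathcal L\hat U_i+\hat U_ig_i(\hat S)=0$, we find
$$\big\|A^{-1/2}\big[\mathcal LU_i+U_ig_i(S)\big](t)\big\|_2\le CN(t).$$
Hence (3.2) implies
$$\|w(t)\|_\infty\le Ce^{-bt}\|w(1)\|_\infty+C\varepsilon\int_1^t(t-s)^{-3/4}e^{-b(t-s)}N(s)\,ds.\tag{4.12}$$

First take $\hat U=0$. Because $0\le U_i\le z+w$, inequality (4.12) shows, for small $\varepsilon$, that $w$ is bounded and $\bar\eta\le C\varepsilon<\eta_1$.

Next take $\hat U=U^*$. Then (4.11) and (4.12) give $\bar\eta\le C\varepsilon\bar\eta$. For small $\varepsilon$ this forces $\bar\eta=0$, and (4.11) completes the proof. ∎

### 4.4. The gradostat: proof of Theorem 2.3

Choose $\rho_k>0$ with $\rho_k\beta_k=\rho_{k+1}\alpha_{k+1}$ for $k<J$. Put $p_0=\rho_1\alpha_1$ and $p_k=\rho_k\beta_k$. Then
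$$\rho_k(\mathcal Lw)_k=p_k(w_{k+1}-w_k)-p_{k-1}(w_k-w_{k-1}).$$
With zero boundary values, $\mathcal L$ is an irreducible cooperative matrix. It is symmetric and negative definite for the weights $\rho_k$. The arguments of Sections 3, 4.2 and 4.3 therefore apply with sums in place of integrals. It remains to check Lemma 4.1.

The flux $p_k(S_{k+1}-S_k)$ is strictly increasing in $k$ and is nonpositive at $k=J$. Hence $S_1>\dots>S_J$. The Wronskian $W_k=p_k(V_{1,k+1}V_{2,k}-V_{1,k}V_{2,k+1})$ satisfies $W_0=W_J=0$ and
$$W_k-W_{k-1}=-\rho_k\big(g_1(S_k)-g_2(S_k)\big)V_{1,k}V_{2,k}.$$
Since $J\ge2$, the sequence $g_1(S_k)-g_2(S_k)$ is first positive and then negative, with at most one zero in between. Thus $W_k<0$ for $0<k<J$, and (4.3) holds.

The inequalities (4.4) are unchanged. In (4.5), the first term is replaced by
$$\sum_{l=k\pm1,\ 1\le l\le J}p_{\min\{k,l\}}V_{2,k}V_{2,l}\,(y_k-y_l).$$
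This is nonpositive at a local minimum and nonnegative at a local maximum. As before, $\sigma$ takes both signs, and all its positive entries precede all its negative ones. Step 4 applies with $\xi$ the last index at which $\sigma>0$. ∎

## 5. Proofs of the main results: nonuniqueness

### 5.1. A determinant criterion

In (2.2), write $f_i=m_ih_i$, where $h_i$ is smooth, $h_i(0)=0$ and $h_i'>0$. Let $z>0$ be the harmonic function satisfying the boundary condition of $S$. Let $(m_i^0,\varphi_i)$ be the principal eigenpair of
$$-d\Delta\varphi_i=m_i^0h_i(z)\varphi_i,\qquad \partial_{\mathbf n}\varphi_i+\gamma\varphi_i=0,\qquad \int_\Omega\varphi_i^3=1.$$
Define
$$\mathcal D=\det\Big(\int_\Omega h_i'(z)\varphi_i^2\varphi_j\Big)_{i,j=1,2}.$$
Its sign does not depend on the normalization of the $\varphi_i$. Put
$$r=\frac{\varphi_1}{\varphi_2},\qquad \omega=r^2\,\frac{h_1'(z)}{h_2'(z)},\qquad d\pi=h_2'(z)\varphi_2^3\,dx.$$
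Expanding the product shows that
$$\mathcal D=\frac12\iint\big(r(x)-r(y)\big)\big(\omega(x)-\omega(y)\big)\,d\pi(x)\,d\pi(y).\tag{5.1}$$

**Lemma 5.1.** *Let $h_1,h_2,S^0$ depend affinely on $\tau\in[0,1]$, and suppose that $\mathcal D$ has opposite signs at $\tau=0$ and $\tau=1$. Then, for some $\tau$ and some $m_1,m_2>0$, problem (2.2) has at least two coexistence states.*

*Proof.* We prescribe amplitudes $c=(c_1,c_2)$, write $u_i=c_i\psi_i$, and solve
$$-d\Delta\psi_i=m_ih_i(z-c_1\psi_1-c_2\psi_2)\psi_i,\qquad \partial_{\mathbf n}\psi_i+\gamma\psi_i=0,\qquad\int_\Omega\psi_i^3=1$$
for $(\psi_i,m_i)$. At $c=0$ these are two decoupled problems with simple eigenvalues. The implicit function theorem gives a smooth solution for small $c$, uniformly in $\tau$. For $c$ in a small square $Q=(0,c_0)^2$ we obtain coexistence states, and different values of $c$ give different states.

Differentiating at $c=0$ and testing with $\varphi_i$ yields
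$$\frac{\partial m_i}{\partial c_j}\int_\Omega h_i(z)\varphi_i^2=m_i^0\int_\Omega h_i'(z)\varphi_i^2\varphi_j.$$
So the Jacobian determinant $\mathcal J(c,\tau)$ of $c\mapsto(m_1,m_2)$ has the sign of $\mathcal D$ at $c=0$. The sets
$$T_\pm=\{\tau:\ \pm\mathcal J(c,\tau)>0\text{ for some }c\in Q\}$$
are therefore nonempty and open in $[0,1]$.

Suppose that $c\mapsto(m_1,m_2)$ is injective on $Q$ for every $\tau$. By invariance of domain its image is open, so $\mathcal J(\cdot,\tau)\not\equiv0$ by Sard's theorem. Its local degree is constant on $Q$, so $\mathcal J(\cdot,\tau)$ does not take both signs. Thus $T_+$ and $T_-$ partition $[0,1]$, which is impossible. ∎

### 5.2. Concave kinetics: proof of Theorem 2.4(i)

In the classical model $z$ is positive and affine, with $z'<0$. Fix $M>e^{\max z}$. For $s\ge\frac12\min z$, let
$$h_2=1-\frac\epsilon2e^{-2s},\qquad h_1^+=1-\epsilon Me^{-s},\qquad h_1^-=1-\frac{\epsilon M}3e^{-3s}.$$
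For small $\epsilon>0$ these extend to smooth increasing concave functions on $[0,\infty)$ that vanish at $0$.

On the range of $z$ we have $(h_1^\pm)'/h_2'=Me^{\pm s}>1$. Hence $h_1^\pm/h_2$ is strictly increasing there when $\epsilon$ is small. The Wronskian argument of Lemma 4.1 then shows that $r$ is strictly decreasing.

As $\epsilon\to0$, both eigenfunctions tend to the same positive limit in $C^1$, so $r\to1$ in $C^1$. Therefore
$$(\log\omega)'=2r'/r\pm z'$$
is negative for $h_1^+$ and positive for $h_1^-$ when $\epsilon$ is small. By (5.1), $\mathcal D$ has opposite signs in the two cases.

Now apply Lemma 5.1 to $h_1=\tau h_1^++(1-\tau)h_1^-$. Each such $h_1$ is bounded, increasing, concave and not proportional to $h_2$. ∎

### 5.3. Higher dimensions: proof of Theorem 2.4(ii)

We first change the sign of $\mathcal D$ in a system of three compartments. We then realize that system by a domain with thin channels, in the spirit of [5].

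*Step 1: three compartments.* Let $P>1$ be large. Take volumes, conductances and outflow rates
$$v=(2P^{-2},1,1),\qquad p_{12}=\frac1{2P^2},\qquad p_{23}=\frac12,\qquad
\ell=\Big(\frac{3P+1}{2P^3},\ 1+\frac{P-1}{2P^2},\ 1\Big),$$
with $p_{kl}=p_{lk}$ and $p_{13}=0$. Define
$$(\mathsf Lw)_k=\sum_{l\ne k}p_{kl}(w_k-w_l)+\ell_kw_k.$$
Products of vectors are taken componentwise. The vector $\varphi=(P,1,1)$ satisfies $\mathsf L\varphi=v\varphi$.

We use the two nutrient profiles
$$z^+=(1,1,2),\qquad z^-=(P^2,1,2).$$
Both supply vectors $s^\pm=\mathsf Lz^\pm$ are positive; in particular $s_2^-=1/(2P)$.

Let $z=z^\pm$ and $h_i(s)=s/(a_i+s)$, with $a_1=2a$ and $a_2=a$. As $a\to0$, the principal eigenpair of $\mathsf L\varphi_i=m_i^0vh_i(z)\varphi_i$, suitably normalized, has the expansion
$$m_i^0=1+a_i\hat m+O(a^2),\qquad \varphi_i=\varphi\big(1+a_iR+O(a^2)\big),$$
where
$$\sum_{l\ne k}p_{kl}\varphi_k\varphi_l(R_k-R_l)=v_k\varphi_k^2\big(\hat m-z_k^{-1}\big).$$
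Since $v\varphi^2=(2,1,1)$, these equations give
$$\hat m=\frac14\Big(\frac2{z_1}+\frac1{z_2}+\frac1{z_3}\Big),\qquad
R_1-R_2=4P\big(\hat m-z_1^{-1}\big),\qquad R_3-R_2=2\big(\hat m-z_3^{-1}\big).$$

Define $\mathcal D$ as in Section 5.1, with $\int_\Omega$ replaced by $\sum_kv_k$. We have $r=1+aR+O(a^2)$ and $\omega=2+4a(R-z^{-1})+O(a^2)$. So (5.1) gives $\mathcal D=4a^4\Gamma+O(a^5)$, where
$$\Gamma=\sum_{k<l}\pi_k\pi_l\,(R_k-R_l)\big(R_k-R_l-z_k^{-1}+z_l^{-1}\big),\qquad \pi_k=\frac{v_k\varphi_k^3}{z_k^2}.$$

For $z^+$ we have $\hat m=7/8$, so $R_1<R_2<R_3$. Since $-1/z_k^+$ is nondecreasing in $k$, it follows that $\Gamma>0$.

For $z^-$ we have
$$\hat m=\frac38+\frac1{2P^2},\qquad R_1-R_2=\frac{3P}2-\frac2P,\qquad R_2-R_3=\frac14-\frac1{P^2},\qquad \pi=\Big(\frac2{P^3},1,\frac14\Big).$$
The two terms of $\Gamma$ with $k=1$ are $O(1/P)$. The remaining term tends to $\frac14\cdot\frac14\cdot(-\frac14)=-\frac1{64}$ as $P\to\infty$.

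Fix $P$ large and then $a$ small. Then $\mathcal D>0$ for $z^+$ and $\mathcal D<0$ for $z^-$.

*Step 2: the domain.* Take smooth convex domains $D_1,D_2,D_3\subset\mathbb R^n$ of volumes $v_1,v_2,v_3$. Choose them rotationally symmetric about the $x_1$-axis, with boundaries that are flat near it. Place them along the axis with gaps of lengths $1/p_{12}$ and $1/p_{23}$.

Join them by cylinders of radius $\varepsilon$ about the axis. Round off each of the four junctions, within distance $2\varepsilon$ of its centre, by adding the $\varepsilon$-dilate of a fixed collar. Call the resulting smooth domain $\Omega_\varepsilon$, and let $\delta\asymp\varepsilon^{n-1}$ be the cross-sectional area of the cylinders.

Fix smooth functions $\chi_k\ge0$ on $\partial D_k$, supported away from the axis, with $\int_{\partial D_k}\chi_k=1$. Set
$$d=\delta^{-1},\qquad \gamma=\delta\sum_k\ell_k\chi_k,\qquad S^0=\delta\sum_ks_k^\pm\chi_k.$$

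*Step 3: passage to the limit.* For $w\in H^1(\Omega_\varepsilon)$ and a junction of $D_k$, let $\bar w$ be the mean of $w$ over the cross-section of the cylinder at distance $2\varepsilon$ from $D_k$. Let $\langle w\rangle_k$ be the mean over $D_k$. Then
$$|\bar w-\langle w\rangle_k|^2\le C\varepsilon^{2-n}|\log\varepsilon|^2\|\nabla w\|_2^2,\qquad
\int_{\Omega_\varepsilon\setminus\bigcup D_k}w^2\le C\|\nabla w\|_2^2+C\delta\sum_{\text{junctions}}\bar w^2.\tag{5.2}$$
The first bound follows from the scaled trace inequality at the junction, together with Poincaré's inequality on dyadic half-balls of radii between $\varepsilon$ and a fixed constant. The second is Poincaré's inequality in the cylinders and junction regions.

Consider a family $w_\varepsilon$ with
$$\|w_\varepsilon\|_2^2+\delta^{-1}\|\nabla w_\varepsilon\|_2^2\le C.\tag{5.3}$$
Along a subsequence, $w_\varepsilon$ converges in $H^1(D_k)$ to a constant $W_k$. By (5.2), the adjacent cross-sectional means also tend to $W_k$, and the integral of $w_\varepsilon^2$ outside $\bigcup D_k$ tends to zero.

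Let $\zeta_k$ be the continuous function of $x_1$ that equals $1$ on $D_k$ and its junction regions, equals $0$ on the other chambers and their junction regions, and is affine between the cross-sections chosen above. Then
$$\delta^{-1}\int_{\Omega_\varepsilon}\nabla w_\varepsilon\cdot\nabla\zeta_k+\delta^{-1}\int_{\partial\Omega_\varepsilon}\gamma w_\varepsilon\zeta_k\longrightarrow(\mathsf LW)_k.\tag{5.4}$$

The harmonic function $z_\varepsilon$ lies between $\min_ks_k^\pm/\ell_k$ and $\max_ks_k^\pm/\ell_k$, by the maximum principle. Testing its equation with $z_\varepsilon$ gives (5.3). By (5.4), any limit $W$ solves $\mathsf LW=s^\pm$, so $W=z^\pm$.

The eigenvalues $m_{i,\varepsilon}^0$ are bounded, as one sees by inserting a constant in the Rayleigh quotient. Testing the eigenvalue equation with $\varphi_{i,\varepsilon}$ and with $\varphi_{i,\varepsilon}^2$ shows that both $\varphi_{i,\varepsilon}$ and $\varphi_{i,\varepsilon}^{3/2}$ satisfy (5.3). Thus, along a subsequence, $\varphi_{i,\varepsilon}$ converges to a constant in each $L^3(D_k)$, and its $L^3$ norm outside the chambers tends to zero. The limit vector is nonnegative and nonzero. By (5.4) it solves the eigenvalue problem of Step 1, so it is the principal eigenvector.

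It follows that $\mathcal D$ on $\Omega_\varepsilon$ converges to a positive multiple of its value in Step 1. For small $\varepsilon$, the supplies $s^+$ and $s^-$ therefore give opposite signs. Lemma 5.1, applied to the segment joining these supplies, completes the proof. ∎

## 6. Conclusions

In a one-dimensional habitat fed from one end, with equal diffusion rates and Monod kinetics, the two invasion rates determine the outcome of competition between non-equivalent species. The initial populations play no role, provided both species are present. Theorem 2.1(iii) also shows that dominance never passes directly from one species to the other as a maximal growth rate is increased. When the half-saturation constants differ, there is always an interval of coexistence in between.

The reason is that the species sort themselves along the gradient, and each is relatively more sensitive to the nutrient where it is relatively more abundant. This is the content of (4.3). Theorem 2.4 shows that other kinetics or another geometry can destroy uniqueness.

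When the diffusion rates are far from equal, Theorem 2.1 still describes all steady states, but we have not proved convergence to them. Time-periodic solutions have recently been found in a heterogeneous SIS model with the same cancellation of reaction terms [12], so uniqueness alone should not be expected to settle this. Our method also does not cover cell death, which destroys the weighted-sum identity, or three or more competitors, for which the comparison principle is lost.
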